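\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\Oh{\mathcal{O}}
\newcommand\lce{\mathop{\mathsf{lce}}}
\newcommand\hbit{\mathop{\mathsf{hbit}}}

\title{A Simple Construction of Partitioning Sets\\ in Linear Time and Small Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partitioning sets are locally consistent samples of string positions that underlie small-space text indexes. Kosolobov and Sivukhin proved that, for a readonly string of length $n$ over a polynomial integer alphabet and $b = n/\tau \ge \Omega(\log^2 n)$, a $\tau$-partitioning set of size $\Oh(b)$ can be built deterministically in $\Oh(n\log_b n)$ time and $\Oh(b)$ space. We give a short proof of a stronger statement: $\Oh(n)$ time and $\Oh(b+\log n)$ space suffice for every $\tau$. The algorithm works at a single scale. It follows lexicographic minimizers with constant-space scans, passes them through four sliding-window bit reductions, and chooses an order on a tiny set of colours by exhaustive search. By known reductions, sparse suffix trees and longest common extension indexes can then be built deterministically in linear time and $\Oh(b)$ space for all $b \ge \Omega(\log^2 n)$.
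\end{abstract}

\section{Introduction}

When a text barely fits in memory, an index for it has to be small, and so does the workspace in which the index is built. Two basic indexes have been studied under this restriction, for a readonly string of length $n$ and a budget of $\Oh(b)$ machine words. Their best deterministic constructions rest on locally consistent sampling, in the form of the partitioning sets of Birenzwige, Golan, and Porat~\cite{BGP}. These are close relatives of the synchronizing sets of Kempa and Kociumaka~\cite{KK}.

The first index is the \emph{sparse suffix tree}, the compacted trie of $b$ chosen suffixes. K\"arkk\"ainen and Ukkonen~\cite{KU} built it in linear time and $\Oh(b)$ space when the suffixes are evenly spaced. For arbitrary suffixes, these bounds were reached by a Monte Carlo algorithm in~\cite{GK} and by a Las Vegas algorithm in~\cite{BGP}. The latter paper also has a deterministic algorithm running in $\Oh(n\log\frac{n}{b})$ time.

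The second is the \emph{longest common extension} (LCE) index, which returns the length of the longest common prefix of two given suffixes. Bille et al.~\cite{Bille} showed that $\Oh(b)$ words allow queries in $\Oh(\frac{n}{b})$ time. The deterministic constructions in~\cite{Tanimura,BGP} need superlinear time and give somewhat slower queries.

Kosolobov and Sivukhin~\cite{KS} obtained both indexes deterministically in $\Oh(n\log_b n)$ time, for $b\ge\Omega(\log^2 n)$. Their main theorem constructs, within this time and $\Oh(b)$ space, a $\tau$-partitioning set of size $\Oh(b)$ with $\tau=\frac{n}{b}$. The proof is long. It runs about $\log\tau$ phases of deterministic coin tossing~\cite{CV} concurrently and speeds them up with a hierarchy of sliding sparse suffix trees. It then encodes the outcome as a packed string and shortens this string by recompression~\cite{Jez}. Small values of $\tau$ need a separate treatment with fusion trees and lookup tables. We know of no simpler proof. In particular, the linear-time constructions of synchronizing sets in~\cite{KK,KRRW,EK} are not designed for $\Oh(b)$ space.

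We prove the theorem without phases, auxiliary indexes, or recompression, by one algorithm for all $\tau$ above an absolute constant. The factor $\log_b n$ disappears as well; see Table~\ref{tbl}. We make no attempt to optimize constants.

\begin{table}[ht]
\centering
\caption{Deterministic construction of LCE indexes in $\Oh(b)$ space, for $b\ge\Omega(\log^2 n)$.}\label{tbl}
\medskip
\begin{tabular}{r|c|c|c}\hline
 & Birenzwige et al.~\cite{BGP} & Kosolobov and Sivukhin~\cite{KS} & Corollary~\ref{cor}\\\hline
Query & $\Oh(\frac{n}{b}\sqrt{\log^* n})$ & $\Oh(\frac{n}{b})$ & $\Oh(\frac{n}{b})$\\
Construction & $\Oh(n\log\frac{n}{b})$ & $\Oh(n\log_b n)$ & $\Oh(n)$\\\hline
\end{tabular}
\end{table}

\paragraph{Techniques.}
We start from \emph{minimizers}~\cite{Roberts,Schleimer}, the positions of the least suffixes in sliding windows of length $\Theta(\tau)$. Minimizers can be far too numerous, but only because they form long lexicographically sorted chains. Such a chain can be traversed in constant space in its decreasing direction. Sortedness also lets us apply the bit trick of Cole and Vishkin~\cite{CV} to a whole window at once: among the steps of a sorted sequence, exactly one changes the highest bit that changes at all. The sliding maximum of these bit indices is again almost sorted, so the trick can be repeated. Four rounds leave $\Oh(\log\log\log n)$ values and equally few changes of value per window. It remains to take minimizers once more, under an order that suits the given string. So few orders are left that we can try them all.

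Several ingredients are borrowed. Four rounds of bit reductions followed by a choice that depends on statistics of the string are also the outline of~\cite{KS}, where the reductions are repeated at every scale. Separate treatment of periodic regions and minimizers under a random order appear in~\cite{KRRW,BGP,KK}, and our final selection rule is that of~\cite{KK}. Making the random choices from a table of counts of short contexts is done in~\cite{KK,EK}. Our scans use Duval's algorithm~\cite{Duval} and an adaptation of Rytter's constant-space string matching for self-maximal patterns~\cite{Rytter}. Unlike the small-space algorithm of~\cite{ZLP}, we never list all minimizers. What we add is the single-scale reduction of Section~\ref{sec:refine} and its evaluation in linear time and logarithmic space.

Section~\ref{sec:sets} states the results and disposes of periodic regions. Section~\ref{sec:refine} defines the reduction, Section~\ref{sec:compute} computes it, and Section~\ref{sec:sparse} selects the positions. Appendix~\ref{app} derives an additional property that the sets of~\cite{KS} have.

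\section{Partitioning Sets and Their Applications}\label{sec:sets}

The input is a readonly string $s=s[0..n)$ whose letters are $w$-bit integers, $w=\Oh(\log n)$. We use the word RAM with $\Theta(\log n)$-bit words and count space in words, excluding $s$. The notation $[i..j]$, $[i..j)$, $(i..j)$ refers to intervals of integers. We write $T_i$ for the suffix $s[i..n)$ and $\lce(i,j)$ for the length of the longest common prefix of $T_i$ and $T_j$. Strings are compared lexicographically. A string $z$ has \emph{period} $g\ge1$ if $z[i]=z[i+g]$ whenever both letters exist.

Following~\cite{KS}, for an integer $\tau\in[4..n/2]$ we call $S\subseteq[0..n)$ a \emph{$\tau$-partitioning set} if three conditions hold.
\begin{enumerate}
\item[(a)] Whenever $i,j\in[\tau..n{-}\tau)$ and $s[i{-}\tau..i{+}\tau]=s[j{-}\tau..j{+}\tau]$, we have $i\in S\Leftrightarrow j\in S$.
\item[(b)] Whenever $i,j\in S$ and $s[i..i{+}\ell]=s[j..j{+}\ell]$, we have $i{+}d\in S\Leftrightarrow j{+}d\in S$ for all $d\in[0..\ell{-}\tau)$.
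\item[(c)] Whenever $i,j\in S\cup\{0,n{-}1\}$, $j-i>\tau$, and $S\cap(i..j)=\emptyset$, the string $s[i..j]$ has a period at most $\tau/4$.
\end{enumerate}

\begin{theorem}\label{thm}
Let $\tau\in[4..n/2]$ and $b=n/\tau$. A $\tau$-partitioning set of $s$ of size $\Oh(b)$ can be constructed deterministically in $\Oh(n)$ time and $\Oh(b+\log n)$ space.
\end{theorem}

For $\tau\le\Oh(n/\log^2 n)$ the space is $\Oh(b)$, so this contains the main theorem of~\cite{KS}.

\paragraph{LCE index and sparse suffix tree.}
Given such a set, both indexes can be built in $\Oh(n)$ time and $\Oh(b)$ space; see~\cite{BGP}, and~\cite[Section~2]{KS} for the present definition. We use this reduction only for the following corollary.

\begin{corollary}\label{cor}
For $b\ge\Omega(\log^2 n)$, the sparse suffix tree of any $b$ suffixes, and an LCE index with $\Oh(n/b)$ query time, can be constructed deterministically in $\Oh(n)$ time and $\Oh(b)$ space.
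\end{corollary}

\paragraph{Tools.}
The proof of Theorem~\ref{thm} relies on five classical facts.
\begin{itemize}
\item A string of length at least $g+g'$ with periods $g$ and $g'$ has period $\gcd(g,g')$~\cite{FW}.
\item Nonempty strings $u,v$ with $uv=vu$ have the same primitive root~\cite{LS}.
\item The smallest period of a string can be found in linear time and $\Oh(1)$ space~\cite{Crochemore}.
\item Call a position of a string a \emph{record} if its suffix is smaller than all longer suffixes. The records are the starting positions of the Lyndon factors, and they can be listed from left to right in linear time and $\Oh(1)$ space~\cite{Duval}.
\item The highest set bit of a machine word can be found in $\Oh(1)$ time~\cite{Fusion}.
\end{itemize}

\paragraph{Periodic regions.}
A position $i$ is \emph{$g$-periodic} if $i+3g\le n$ and $s[i..i{+}3g)$ has a period at most $g$. Let $B_g$ be the set of all $p\in[1..n)$ such that exactly one of $p-1$ and $p$ is $g$-periodic.

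\begin{lemma}\label{lem:per}
If $i<j$ and all positions in $[i..j)$ are $g$-periodic, then $s[i..j]$ has a period at most $g$. Among any $g$ consecutive positions, the $g$-periodic ones form an interval, which can be found in $\Oh(g)$ time and $\Oh(1)$ space. In particular, $B_g$ has size $\Oh(n/g)$ and can be listed in $\Oh(n)$ time.
\end{lemma}
\begin{proof}
The substrings of length $3g$ at two adjacent $g$-periodic positions overlap in at least $2g$ letters. By~\cite{FW} they have the same smallest period, and the first claim follows.

For the positions in $[c..c{+}g)$, assume $c+3g\le n$, as otherwise none is $g$-periodic. Compute the smallest period $h$ of $z=s[c{+}g..c{+}3g)$. For each $i\in[c..c{+}g)$, the substring $s[i..i{+}3g)$ contains $z$. If it has a period $h'\le g$, then $h$ divides $h'$ by~\cite{FW}, so it has period $h$ too. Thus $i$ is $g$-periodic exactly when $h\le g$ and $s[i..i{+}3g)$ lies in the maximal extension of $z$ with period $h$. It suffices to extend $z$ by at most $g$ letters on each side.
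\end{proof}

If $\tau<400$, then $S=[0..n)$ proves Theorem~\ref{thm}. From now on let $\tau\ge400$ and $\rho=\lfloor\tau/400\rfloor$. A position in $[0..n{-}6\rho]$ is \emph{plain} if it is not $2\rho$-periodic. The \emph{key} of a plain position $i$ is $s[i..i{+}6\rho)$, read as a $6\rho w$-bit number with the first letter most significant. If $i<j\le i+2\rho$ had equal keys, then $j-i$ would be a period of $s[i..i{+}6\rho)$. Hence
\begin{equation}\label{eq:keys}
\text{plain positions at distance at most $2\rho$ have distinct keys, ordered as their suffixes.}
\end{equation}
The rest of the paper proves the following lemma.

\begin{lemma}\label{lem:main}
In $\Oh(n)$ time and $\Oh(n/\rho+\log n)$ space one can construct a set $M$ of $\Oh(n/\rho)$ positions such that
\begin{enumerate}
\item[(i)] for $x\in[100\rho..n{-}100\rho)$, whether $x\in M$ is a function of the string $s[x{-}100\rho..x{+}100\rho]$;
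\item[(ii)] any $220\rho+1$ consecutive plain positions include an element of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm}]
Put $S=B_{2\rho}\cup\{p\ge0 : p+100\rho\in M\}$. The size and the resource bounds follow from Lemmas~\ref{lem:per} and~\ref{lem:main}; radix sort puts $S$ in order in $\Oh(b\log_b n)\le\Oh(n)$ time. For $p\in[1..n{-}\tau)$, whether $p\in S$ is a function of $s[p{-}1..p{+}\tau]$. This gives (a), and also (b), in which the case $d=0$ is trivial.

Let $i,j$ be as in (c). Since $(i..j)$ avoids $B_{2\rho}$, either all or none of the positions in $[i..j)$ are $2\rho$-periodic. If all are, then $s[i..j]$ has a period at most $2\rho\le\tau/4$ by Lemma~\ref{lem:per}. If none is, then $[i{+}101\rho..i{+}321\rho]$ consists of plain positions and contains some $x\in M$. Then $x-100\rho\in S\cap(i..j)$, a contradiction.
\end{proof}

\section{Refinement along Slopes}\label{sec:refine}

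A position $x$ is \emph{clean} if its \emph{window} $[x{-}\rho..x{+}\rho]$ consists of plain positions. For such $x$, let $\mu(x)$ be the position of the window with the least suffix. The \emph{arrow} of $x$ is the sign of $\mu(x)-x$, and $x$ is a \emph{sink} if its arrow is $0$. We say that $x$ starts a \emph{slope of length $\ell$} if $x,x+\delta,\ldots,x+\delta\ell$ are clean and all have the same arrow $\delta\ne0$.

\begin{lemma}\label{lem:arrow}
Let $x$ have arrow $\delta\ne0$ and let $x'=x+\delta$ be clean. Then $x'$ has arrow $\delta$ or $0$. If $\mu(x')\ne\mu(x)$, then $\mu(x')=x'+\delta\rho$. In this case $\mu(x')$ is the nearest position beyond $\mu(x)$, in the direction $\delta$, whose suffix is smaller than $T_{\mu(x)}$, and $|\mu(x')-\mu(x)|\le\rho$.
\end{lemma}
\begin{proof}
The window of $x'$ still contains $\mu(x)$, which is one of $x',x'+\delta,\ldots,x'+\delta(\rho-1)$. Its only position outside the window of $x$ is $x'+\delta\rho$.
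\end{proof}

So, following the arrows through clean positions, we either reach a sink or move along a long slope. Sinks are more than $\rho$ apart and will all go into $M$. The task is to select positions on slopes.

Fix a slope of length $\ell=\Oh(\rho)$ that starts at $x$ and has arrow $\delta$. For a \emph{time} $t\in[0..\ell]$, write $m(t)=\mu(x+\delta t)$, so that $t<|m(t)-x|\le t+\rho$. The distinct values $r_0,r_1,\ldots$ of $m$, in order of appearance, are the \emph{minimizers} of the slope. Their keys strictly decrease, by Lemma~\ref{lem:arrow} and~\eqref{eq:keys}.

We first discard the minimizers that would be expensive to compare. Say that $r_i$ is \emph{kept} if $r_{i+2}$ exists and $\lce(r_i,r_{i+2})<|r_{i+2}-r_i|$.

\begin{lemma}\label{lem:kept}
If $m(t)=r_i$ and $m(t+7\rho)=r_j$, then one of $r_i,\ldots,r_{j-2}$ is kept.
\end{lemma}
\begin{proof}
The positions $r_i,\ldots,r_j$ cut the substring between $r_i$ and $r_j$, whose length exceeds $6\rho$, into pieces of length at most $\rho$. Suppose that none of $r_i,\ldots,r_{j-2}$ is kept. Consider adjacent pieces $u=s[p..p')$ and $v=s[p'..p'')$. Since $\lce(p,p'')\ge|uv|$, both $T_p$ and $T_{p''}$ begin with $uv$. So does $T_{p'}$, which lies between them lexicographically. But $T_{p'}=vT_{p''}$ also begins with $vu$, so $uv=vu$. Therefore all pieces have the same primitive root, and the whole substring has a period at most $\rho$. This is impossible, as it starts at a plain position.
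\end{proof}

For $t\in[0..\ell{-}7\rho]$, let $F_0(t)$ be the key of the first kept minimizer among $m(t),m(t+1),\ldots$. By Lemma~\ref{lem:kept}, it exists and is determined by the part of the slope at times $[t..t{+}7\rho]$. Moreover, $F_0$ is non-increasing and $F_0(t)>F_0(t+7\rho)$.

For distinct integers $a,a'\ge0$, let $h$ be the index of the highest bit in which they differ, the lowest bit having index $1$. Put $\hbit(a,a')=2h+1$ if $a>a'$ and $\hbit(a,a')=2h$ if $a<a'$. Also put $\hbit(a,a)=0$. Let $\lambda=14\rho$.

\medskip
\noindent\textbf{Reduction rule.} \emph{For $i=1,2,3,4$ and $t\in[0..\ell{-}7\rho{-}i\lambda]$, define}
\[
F_i(t)=\max\{\hbit(F_{i-1}(u),F_{i-1}(u+1)) : u\in[t..t{+}\lambda)\}.
\]

We have $F_1\le12\rho w+1=\Oh(n\log n)$, and so $F_2=\Oh(\log n)$ and $F_3=\Oh(\log\log n)$. Finally, $F_4<C$ for an integer $C=\Oh(\log\log\log n)$ that is the same for all slopes.

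The rule preserves a weak form of monotonicity. \emph{Step $t$} of a sequence $F$ is the passage from $F(t)$ to $F(t+1)$; it is a \emph{rise}, a \emph{fall}, or \emph{flat}. Call $F$ \emph{tame} if
\begin{enumerate}
\item[(T1)] among any $\lambda$ consecutive steps, some step is not flat;
\item[(T2)] if step $t$ is a rise and step $t'>t$ is a fall, then $t'\ge t+\lambda$.
\end{enumerate}
An immediate consequence of (T2) is
\begin{enumerate}
\item[(T3)] if steps $t<t'\le t+\lambda$ are both rises or both falls, no step between them goes the other way.
\end{enumerate}

\begin{lemma}\label{lem:tame}
The sequences $F_0,\ldots,F_4$ are tame.
\end{lemma}
\begin{proof}
We have seen this for $F_0$. Let $F_{i-1}$ be tame and write $d(u)=\hbit(F_{i-1}(u),F_{i-1}(u+1))$.

If step $t$ of $F_i$ is a rise, then $d(t+\lambda)>d(u)$ for all $u\in[t..t{+}\lambda)$. If step $t'$ is a fall, then $d(t')>d(u)$ for all $u\in(t'..t'{+}\lambda]$. For $t<t'<t+\lambda$ this would give $d(t+\lambda)>d(t')>d(t+\lambda)$. Hence $F_i$ satisfies (T2).

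Suppose that $F_i$ has a constant value $v$ on $[t..t{+}\lambda]$. By (T1) for $F_{i-1}$, we have $v>0$. Choose $u\in[t..t{+}\lambda)$ with $d(u)=v$. Since $F_i(u+1)=v$, there is $u'\in(u..u{+}\lambda]$ with $d(u')=v$, and $d\le v$ on $[u..u']$. So steps $u$ and $u'$ of $F_{i-1}$ flip bit $\lfloor v/2\rfloor$ in the same direction, and no step in $[u..u']$ changes a higher bit. Some step between them must flip this bit back. That step goes the other way, contrary to (T3). Hence $F_i$ satisfies (T1).
\end{proof}

\section{Computing the Refinement in Small Space}\label{sec:compute}

We show that $F_4$ can be generated in $\Oh(\rho)$ time. Duval's algorithm finds the minimizers of a slope that points to the right. For a slope that points to the left, we adapt the string matching algorithm of~\cite{Rytter}.

\begin{lemma}\label{lem:left}
Let $p+\rho<n$ and $T_p<T_{p+d}$ for all $d\in[1..\rho]$. In $\Oh(1)$ space one can find the largest position $q\in[p{-}\rho..p)$ with $T_q<T_p$ in $\Oh(p-q)$ time, or report in $\Oh(\rho)$ time that there is none.
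\end{lemma}
\begin{proof}
By doubling $D$, it suffices to list all $q\in[p{-}D..p)$ with $T_q<T_p$ in $\Oh(D)$ time, for a given $D\le\min\{\rho,p\}$. Let $y=s[p..p{+}D)$. The hypothesis implies
\begin{equation}\label{eq:lyndon}
y[d..l)\ge y[0..l{-}d)\qquad\text{for }0\le d\le l\le D.
\end{equation}
Let $g_l$ be the smallest period of $y[0..l)$, with $g_0=g_1=1$. We recall Duval's rule for $l\ge1$ and $g=g_l$: if $y[l]=y[l{-}g]$, then $g_{l+1}=g$, and otherwise $g_{l+1}=l+1$. The first case is clear. In the second, $y[l]>y[l{-}g]$ by~\eqref{eq:lyndon}. A period $d\le l$ of $y[0..l]$ would satisfy $d\ge g$ and $y[d{-}g..l{-}g)=y[d..l)=y[0..l{-}d)$. Then~\eqref{eq:lyndon} would give $y[l{-}g]\ge y[l{-}d]=y[l]$, a contradiction. The rule also shows that $g_{l'}=g_l$ for all $l'\in[g_l..l]$.

We maintain $q$, $l$, and $g=g_l$ such that $s[q..q{+}l)=y[0..l)$, starting from $q=p-D$ and $l=0$. While $q<p$, we do the following.
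\begin{enumerate}
\item Increase $l$, updating $g$ by the rule, until $q+l=p$ or $s[q{+}l]\ne y[l]$.
\item Compare $T_q$ with $T_p$. If $q+l=p$, then $T_q=y[0..l)\,T_p<y[0..l)\,T_{p+l}=T_p$. Otherwise the mismatch decides.
\item Increase $q$ by $g$. If $l\ge2g$, decrease $l$ by $g$, which does not change $g_l$. Otherwise set $l=0$ and $g=1$.
\end{enumerate}
A position $q+d$ skipped in the last step has $0<d<g$. Then $d$ is not a period of $y[0..l)$, so~\eqref{eq:lyndon} is strict and $T_{q+d}>T_p$. Thus nothing is missed. Every extension and every shift increases $3q+l$, which stays in $[3(p{-}D)..3p]$, so the time is $\Oh(D)$.
\end{proof}

\begin{lemma}\label{lem:walk}
Each of the following takes $\Oh(\rho)$ time and $\Oh(1)$ space:
\begin{enumerate}
\item[(i)] finding the least suffix among at most $2\rho+1$ consecutive plain positions;
\item[(ii)] given $x$ and $L=\Oh(\rho)$, finding the longest slope of length at most $L$ that starts at $x$, if there is one, and listing its minimizers in order.
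\end{enumerate}
\end{lemma}
\begin{proof}
Let $[i..j]$ consist of plain positions and let $z=s[i..j{+}6\rho)$. By~\eqref{eq:keys}, two suffixes of $z$ that start in $[i..j]$ at distance at most $2\rho$ compare as the corresponding suffixes of $s$. So for $j-i\le2\rho$, the last record of $z$ in $[i..j]$ answers (i).

For (ii), use Lemma~\ref{lem:per} to find how far the plain positions extend on both sides of $x$, up to distance $L+\rho$. If $x$ is clean, compute $r_0=\mu(x)$ by (i). By Lemma~\ref{lem:arrow}, we now have to pass repeatedly from a minimizer $r$ to the nearest position $r'$ beyond it that has a smaller suffix. If $|r'-r|\le\rho$, then $r'$ replaces $r$ at time $|r'-x|-\rho$. If there is no such $r'$, the slope ends just before $r$. We stop earlier if we reach time $L$ or a position that is not clean.

If the arrow is $+1$, take $i=x-\rho$ and let $j$ be the right end of the plain stretch found above. The required positions are then the successive records of $z$ after $r_0$. If the arrow is $-1$, every minimizer equals $\mu(x')$ for some $x'$ to its right, so it satisfies the hypothesis of Lemma~\ref{lem:left}. The costs of the calls to that lemma add up to $\Oh(L+\rho)$.
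\end{proof}

\begin{lemma}\label{lem:stream}
For a slope of length $\Oh(\rho)$, the values $F_4(0),F_4(1),\ldots$ can be generated in this order in $\Oh(\rho)$ total time and $\Oh(\log n)$ space.
\end{lemma}
\begin{proof}
Testing whether $r_i$ is kept takes $\Oh(|r_{i+2}-r_i|)$ time, and $F_0(t)$ is the key of the first kept $r_i$ with $t<|r_{i+1}-x|-\rho$. So Lemma~\ref{lem:walk} generates $F_0$ in $\Oh(\rho)$ time and $\Oh(1)$ space, each key being represented by its position.

Since $F_0$ is non-increasing, $F_1(t)=\hbit(F_0(t),F_0(t+\lambda))$. We run two copies of the generator, $\lambda$ steps apart. Whenever either output changes, we recompute $\hbit$ by comparing the two keys letter by letter. To bound the cost, let $c_0,c_1,\ldots$ be the kept minimizers, and let $c_i$ and $c_j$ be the two outputs. As $\lambda=2\cdot7\rho$, we have $j\ge i+2$. The suffixes are sorted and $c_h$ is kept, so
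\[
\lce(c_i,c_j)\le\lce(c_h,c_{h+2})<|c_{h+2}-c_h|\qquad\text{for all }h\in[i..j{-}2].
\]
Charge the comparison to $h=i$ if $c_i$ is new, and to $h=j-2$ otherwise. Each $h$ is charged at most twice, and $\sum_h|c_{h+2}-c_h|=\Oh(\rho)$.

Each of $F_2,F_3,F_4$ is a sliding maximum of integers bounded by $\Oh(\log n)$. We use the standard queue holding those elements of the current range that exceed all later ones. It takes $\Oh(1)$ amortized time per element. Its values strictly decrease, so it has $\Oh(\log n)$ entries.
\end{proof}

\section{Sparsification}\label{sec:sparse}

Write $F=F_4$. This sequence changes $\Oh(C)$ times per $\lambda$ steps, and we want to select $\Oh(1)$ of these times on average. A random order does so if the times it chooses from are evenly spread, so we first subdivide the constant stretches of $F$.

Let $\theta=\lceil\lambda/C\rceil$ and $k=\lfloor\lambda/\theta\rfloor$, so that $1\le k\le C$. For a time $t$, let $e(t)$ be the first step $e\ge t$ of $F$ that is not flat; by (T1), $e(t)<t+\lambda$. Call $t$ a \emph{tick} if $\theta$ divides $e(t)-t$. The \emph{colour} of a tick is the triple consisting of $F(t)$, the direction of step $e(t)$, and $(e(t)-t)/\theta$. There are at most $2C^2$ colours.

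\begin{lemma}\label{lem:ticks}
Any $\theta$ consecutive times contain a tick. Ticks at distance at most $\lambda$ have different colours. Any $\rho$ consecutive times contain at most $6(k+1)$ ticks.
\end{lemma}
\begin{proof}
For every $t$, the time $t+((e(t)-t)\bmod\theta)$ is a tick.

If ticks $t<t'\le t+\lambda$ had the same colour, then $e(t')-e(t)=t'-t$, and steps $e(t)$ and $e(t')$ would leave the same value in the same direction. Some step between them would go the other way, contrary to (T3).

Within $\rho$ consecutive times no fall follows a rise, by (T2). So $F$ has at most $2C$ constant stretches there, and the number of ticks is at most $\min\{\rho,\ \rho/\theta+2C\}\le\min\{\lambda,3C\}$. On the other hand, $k+1>\lambda/\theta\ge\min\{\lambda,C/2\}$.
\end{proof}

The \emph{type} of a tick $t$ is the sequence of colours of $t$ and of the next $k$ ticks. These ticks lie in $[t..t{+}\lambda]$, so the $k+1$ colours are distinct. Given a linear order $\pi$ on the colours, a tick \emph{fires} if the least colour of its type is the first or the last one.

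Whether $t$ is a tick, and its type, are determined by $F$ on $[t..t{+}2\lambda]$. Hence they are determined by the part of the slope at times $[t..t{+}91\rho]$, because $6\lambda+7\rho=91\rho$. We consider firing only for $t\le\ell-91\rho$. It is thus a property of the position $x+\delta t$, and does not depend on where the slope containing this part starts or ends.

\medskip
\noindent\textbf{Selection rule.} \emph{A position belongs to $M$ if it is a sink, or if it starts a slope of length $92\rho$ on which time $\rho$ is a firing tick.}
\medskip

The delay of $\rho$ will let us find all of $M$ by examining only the slopes that start at multiples of $\rho$. For each multiple $c$ of $\rho$ that starts a slope, take the longest such slope of length $\ell\le92\rho$. Its ticks $t$ with $t<\rho$ and $t\le\ell-91\rho$ are the \emph{samples} of $c$.

\begin{lemma}\label{lem:order}
In $\Oh(n)$ time and $\Oh(\log n)$ space one can find an order $\pi$ under which at most $12\lceil n/\rho\rceil$ samples fire, together with a table telling which types fire.
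\end{lemma}
\begin{proof}
Under a uniformly random order, a tick fires with probability $2/(k+1)$. By Lemma~\ref{lem:ticks} there are at most $6(k+1)\lceil n/\rho\rceil$ samples, so a suitable order exists.

The number of types and the number of orders are both $2^{\Oh(C^2\log C)}=(\log n)^{o(1)}$. We count the samples of each type, using Lemmas~\ref{lem:walk} and~\ref{lem:stream} for each $c$. The ticks of a constant stretch of $F$ are produced when the stretch ends. The last $k+1$ colours are held as one number in base $2C^2$, which is updated in $\Oh(1)$ time and indexes the counters. This takes $\Oh(\rho)$ time for each $c$. We then evaluate all orders on the counters and choose the best one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Define $M$ by the selection rule, with the order $\pi$ of Lemma~\ref{lem:order}.

\emph{Property (i).} The rule for $x$ involves only positions within distance $93\rho$ of $x$. It uses their plainness, their keys, the order of suffixes in a common window, and the test for being kept. By~\eqref{eq:keys}, all of this is determined by the $6\rho$ letters starting at each of these positions.

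\emph{Property (ii).} Let $x$ be the middle one of $220\rho+1$ consecutive plain positions. All positions within distance $106\rho$ of $x$ are clean. By Lemma~\ref{lem:arrow}, either one of them is a sink, and we are done, or $x$ starts a slope of length $106\rho$, say with arrow $\delta$. On this slope, firing is defined up to time $15\rho=\rho+\lambda$.

Let $t_1<\cdots<t_{2k}$ be the first $2k$ ticks from time $\rho$ on. By Lemma~\ref{lem:ticks}, $t_k<\rho+\lambda$. Let $t_a$ have the least colour among these $2k$ ticks. If $a\le k$, then $t_a$ fires, and otherwise $t_{a-k}$ fires. So some $t\in[\rho..\rho{+}\lambda)$ fires. The position $x+\delta(t-\rho)$ starts a slope of length $92\rho$ on which time $\rho$ fires, so it belongs to $M$.

\emph{Size and construction.} For every multiple $c$ of $\rho$, we list the following \emph{candidates}:
\begin{itemize}
\item the position of the least suffix in $[c..c{+}\rho)$, if all these positions are plain;
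\item the position $c+\delta(t-\rho)$ for each firing sample $t$ of $c$, where $\delta$ is the arrow of $c$.
\end{itemize}
By Lemma~\ref{lem:order} there are $\Oh(n/\rho)$ candidates, and a second pass over the slopes lists them in $\Oh(n)$ time.

Every $x\in M$ is a candidate. If $x$ is a sink, then the interval $[c..c{+}\rho)$ containing $x$ lies in the window of $x$, so $x$ is a candidate of the first kind. Otherwise, let $\delta$ be the arrow of $x$, and choose $t\in[0..\rho)$ so that $c=x+\delta(\rho-t)$ is a multiple of $\rho$. Then $c$ starts a slope of length $91\rho+t$ on which time $t$ fires, so $x$ is a candidate of the second kind.

Finally, we test each candidate against the selection rule, in $\Oh(\rho)$ time by Lemmas~\ref{lem:walk} and~\ref{lem:stream}. This gives $M$ in $\Oh(n)$ time and $\Oh(n/\rho+\log n)$ space.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bille} P.~Bille, I.~L. G{\o}rtz, M.~B.~T. Knudsen, M.~Lewenstein, and H.~W. Vildh{\o}j. Longest common extensions in sublinear space. In \emph{CPM}, 2015.
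\bibitem{BGP} O.~Birenzwige, S.~Golan, and E.~Porat. Locally consistent parsing for text indexing in small space. In \emph{SODA}, 2020. arXiv:1812.00359.
\bibitem{CV} R.~Cole and U.~Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Information and Control}, 70(1):32--53, 1986.
\bibitem{Crochemore} M.~Crochemore. String-matching on ordered alphabets. \emph{Theoretical Computer Science}, 92(1):33--47, 1992.
\bibitem{Duval} J.-P. Duval. Factorizing words over an ordered alphabet. \emph{Journal of Algorithms}, 4(4):363--381, 1983.
\bibitem{EK} J.~Ellert and T.~Kociumaka. Time-optimal construction of string synchronizing sets. In \emph{STACS}, 2026. arXiv:2602.11324.
\bibitem{FW} N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proceedings of the AMS}, 16(1):109--114, 1965.
\bibitem{Fusion} M.~L. Fredman and D.~E. Willard. Surpassing the information theoretic bound with fusion trees. \emph{Journal of Computer and System Sciences}, 47(3):424--436, 1993.
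\bibitem{GK} P.~Gawrychowski and T.~Kociumaka. Sparse suffix tree construction in optimal time and space. In \emph{SODA}, 2017.
\bibitem{Jez} A.~Je\.z. Approximation of grammar-based compression via recompression. \emph{Theoretical Computer Science}, 592:115--134, 2015.
\bibitem{KU} J.~K\"arkk\"ainen and E.~Ukkonen. Sparse suffix trees. In \emph{COCOON}, 1996.
\bibitem{KK} D.~Kempa and T.~Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. In \emph{STOC}, 2019. arXiv:1904.04228.
\bibitem{KRRW} T.~Kociumaka, J.~Radoszewski, W.~Rytter, and T.~Wale\'n. Internal pattern matching queries in a text and applications. In \emph{SODA}, 2015; extended version in \emph{SIAM Journal on Computing}, 2024.
\bibitem{KS} D.~Kosolobov and N.~Sivukhin. Construction of sparse suffix trees and LCE indexes in optimal time and space. In \emph{CPM}, LIPIcs 296, 20:1--20:18, 2024. Full version: arXiv:2105.03782.
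\bibitem{LS} R.~C. Lyndon and M.-P. Sch\"utzenberger. The equation $a^M=b^Nc^P$ in a free group. \emph{Michigan Mathematical Journal}, 9(4):289--298, 1962.
\bibitem{Roberts} M.~Roberts, W.~Hayes, B.~R. Hunt, S.~M. Mount, and J.~A. Yorke. Reducing storage requirements for biological sequence comparison. \emph{Bioinformatics}, 20(18):3363--3369, 2004.
\bibitem{Rytter} W.~Rytter. On maximal suffices and constant-space linear-time versions of KMP algorithm. In \emph{LATIN}, LNCS 2286, 2002.
\bibitem{Schleimer} S.~Schleimer, D.~S. Wilkerson, and A.~Aiken. Winnowing: local algorithms for document fingerprinting. In \emph{SIGMOD}, 2003.
\bibitem{Tanimura} Y.~Tanimura, T.~I, H.~Bannai, S.~Inenaga, S.~J. Puglisi, and M.~Takeda. Deterministic sub-linear space LCE data structures with efficient construction. In \emph{CPM}, 2016.
\bibitem{ZLP} W.~Zuba, O.~Lachish, and S.~P. Pissis. Minimizers in semi-dynamic strings. arXiv:2502.17199, 2025.
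\end{thebibliography}

\appendix

\section{A Converse of Property (c)}\label{app}

The sets of~\cite{KS} have a further property, which neither the definition nor the main theorem requires: if $s[i..j]$ has a period at most $\tau/4$, then the set avoids $[i{+}\tau..j{-}\tau]$. We can ensure it within the bounds of Theorem~\ref{thm}. Let $g=\lfloor\tau/4\rfloor$. Obtain $S'$ from our set $S$ by deleting all $g$-periodic positions and then adding $B_g$, using Lemma~\ref{lem:per}.

Whether $p\in S'$ is still a function of $s[p{-}1..p{+}\tau]$, so (a) and (b) hold. Let $i,j$ be as in (c) for $S'$. Either all positions in $[i..j)$ are $g$-periodic, and Lemma~\ref{lem:per} applies, or none is. In the second case $S\cap(i..j)=\emptyset$, and (c) for $S$ applies. Finally, if $s[i..j]$ has a period at most $\tau/4$, then all positions in $[i..j{-}3g{+}1]$ are $g$-periodic. Hence $S'$ avoids $(i..j{-}3g{+}1]$, which contains $[i{+}\tau..j{-}\tau]$.

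\end{document}
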